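\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\setcitestyle{round}
\usepackage[letterpaper]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Mar}{\mathrm{Margin}}
\newcommand{\Sup}{\mathrm{Support}}
\newcommand{\MM}{\mathit{MM}}
\newcommand{\SC}{\mathit{SC}}

\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}

\begin{document}

\title{A characterization of Minimax for any number of candidates by positive and negative involvement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every continuous voting method satisfying the Condorcet winner criterion, positive and negative involvement, and independence of Pareto-dominated alternatives selects all Minimax winners, whatever the number of candidates. Adding homogeneity and resolvability by a bounded number of voters characterizes Minimax. The first four axioms are inconsistent with the Condorcet loser criterion and with independence of clones, even if arbitrary ties are allowed. We also determine what involvement costs when one gives up Minimax. No proper continuous refinement of Split Cycle satisfies independence of clones and negative involvement. Under the Smith criterion, positive involvement forces ties among $\lfloor (m-1)/2\rfloor$ of $m$ candidates, and a new method never selects more than $\lfloor m/2\rfloor$.
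\end{abstract}

\section{Introduction}\label{Intro}

Which Condorcet methods avoid the strong no-show paradoxes? Such a method must satisfy \textit{positive involvement}, so that a winner is never unseated by a new voter who ranks it first, and \textit{negative involvement}, so that a loser is never elected by a new voter who ranks it last (\citealt{Fishburn1983}, \citealt{Saari1995}, \citealt{Perez2001}). The best-known examples are Minimax (\citealt{Simpson1969}, \citealt{Kramer1977}), which can elect a Condorcet loser, and Split Cycle (\citealt{HP2023}), which can produce large ties. Holliday \citeyearpar{Holliday2026}, building on \citealt{Holliday2024}, showed that one of these defects is unavoidable: from five candidates on, each involvement axiom is inconsistent with the two Condorcet criteria plus resolvability. Four candidates are too few for the conflict with positive involvement (\citealt{Holliday2026b}). These theorems do not say which methods remain available, or how large the unavoidable ties are. For three candidates, Holliday and Pacuit \citeyearpar{HP2025} and Brandt et al.~\citeyearpar{Brandt2025} have axiomatized Minimax using involvement axioms, and the former paper names as a goal an axiomatization for any number of candidates.

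In this paper, we give such an axiomatization. The variable-candidate axiom it needs is \textit{independence of Pareto-dominated alternatives} (\citealt{Fishburn1973}): a candidate whom all voters rank below the same rival should not affect the outcome. Richelson \citeyearpar{Richelson1978} and Ching \citeyearpar{Ching1996} used this axiom with reinforcement to characterize Plurality, and it is a principal motivation for the River method (\citealt{Doring2025}). We show that a Condorcet method satisfying it and both involvement axioms must elect every Minimax winner whose lead exceeds a bound independent of the number of voters (Theorem~\ref{MainThm}). This requires no assumption of resolvability, anonymity, neutrality, or dependence on margins. It yields the characterization of Minimax (Theorem~\ref{CharThm}) and an impossibility theorem from which no amount of tying offers an escape (Corollary~\ref{ImpCor}).

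Two further theorems concern methods that reject Condorcet losers. First, Split Cycle cannot be made more decisive, except where margins coincide, without losing independence of clones or negative involvement (Theorem~\ref{SCThm}). This characterizes Split Cycle among its refinements, a class that includes Ranked Pairs, Beat Path, Stable Voting, and River. Unlike the characterization of the Split Cycle defeat relation in \citealt{Ding2024}, it concerns winners only and does not use Coherent IIA. Second, if we ask only for the Smith criterion, the smallest possible worst-case tie consists of half of the candidates, up to rounding (Theorem~\ref{HalfThm}).

\section{Setup}

We use the framework of \citealt{Holliday2026} with linear ballots. There are infinitely many possible voters and candidates. A \textit{profile} $\bP$ gives each voter in a nonempty finite set $V(\bP)$ a linear order of a nonempty finite set $X(\bP)$ of candidates. A \textit{voting method} $F$ maps every profile to a nonempty $F(\bP)\subseteq X(\bP)$, and $F$ \textit{refines} $G$ if $F(\bP)\subseteq G(\bP)$ for all $\bP$. We write $\bP+\bQ$ for the union of two profiles with the same candidates and disjoint voters, $K\bP$ for any profile that replaces each voter of $\bP$ by $K$ voters with the same ranking, and $\bP_{-z}$ for $\bP$ with candidate $z$ deleted. One-candidate profiles are trivial and are ignored in the statements below.

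Let $\Sup_\bP(x,y)$ be the number of voters ranking $x$ above $y$, and let $\Mar_\bP(x,y)=\Sup_\bP(x,y)-\Sup_\bP(y,x)$. We say that $x$ \textit{beats} $y$ if this margin is positive. All margins have the parity of $|V(\bP)|$. The \textit{score} of $x$ is
\[s_\bP(x)=\min_{y\neq x}\Sup_\bP(x,y).\]
The Minimax winners $\MM(\bP)$ are the candidates of maximum score, and the \textit{lead} of a candidate $d$ is $s_\bP(d)-\max_{y\neq d}s_\bP(y)$. A \textit{path} is a sequence of distinct candidates, and its margins are those of each term over the next. The Split Cycle winners $\SC(\bP)$ are the $x$ such that whenever $y$ beats $x$, some path from $x$ to $y$ has all its margins at least $\Mar_\bP(y,x)$.

\begin{definition}\label{AxDef} A voting method $F$ satisfies:
\begin{enumerate}
\item the \textit{Condorcet winner criterion} if $F(\bP)=\{x\}$ whenever $x$ beats all other candidates, and the \textit{Condorcet loser criterion} if $x\notin F(\bP)$ whenever all other candidates beat $x$;
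\item the \textit{Smith criterion} if $F(\bP)\subseteq S$ whenever $S\neq\varnothing$ and every member of $S$ beats every nonmember;
\item \textit{positive involvement} if $x\in F(\bP)$ implies that $x$ still wins after adding a voter who ranks $x$ first, and \textit{negative involvement} if $x\notin F(\bP)$ implies that $x$ still loses after adding a voter who ranks $x$ last;
\item \textit{independence of Pareto-dominated alternatives} (IPDA) if $F(\bP)=F(\bP_{-z})$ whenever some candidate $y$ \textit{dominates} $z$, i.e., is ranked above $z$ by every voter;
\item \textit{independence of clones} (\citealt{Tideman1987}) if whenever $C\subsetneq X(\bP)$ has at least two members, is ranked consecutively by every voter, and contains $c$, we have (i) $F(\bP)\setminus C=F(\bP_{-c})\setminus C$, and (ii) $F(\bP)$ meets $C$ if and only if $F(\bP_{-c})$ does;
\item \textit{$r$-voter resolvability} if whenever $x\in F(\bP)$, one can make $x$ the unique winner by adding at most $r$ voters;
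\item \textit{homogeneity} if $F(K\bP)=F(\bP)$ for all $K\geq 1$, and \textit{continuity} if for all $\bP$ and $\bQ$ with the same candidates, $F(K\bP+\bQ)\subseteq F(\bP)$ for all sufficiently large $K$ (cf.~\citealt{Smith1973}, \citealt{Brandt2025}).
\end{enumerate}
\end{definition}

Split Cycle satisfies the Smith criterion, both involvement axioms, and independence of clones (\citealt{HP2023}). It is continuous, since losing under Split Cycle is a matter of strict inequalities between margins. The corresponding facts about Minimax are standard.

\begin{lemma}\label{MMLem} Minimax satisfies the Condorcet winner criterion, positive and negative involvement, IPDA, homogeneity, continuity, and $2$-voter resolvability.
\end{lemma}

\begin{proof} A Condorcet winner is the only candidate whose score exceeds $|V(\bP)|/2$. A new voter raises the score of her first choice by $1$, that of her last choice by $0$, and every other score by $0$ or $1$, which gives both involvement axioms. If $y$ dominates $z$, then $z$ has score $0$, while any voter's first choice has positive score. Moreover, $\Sup_\bP(y,z)=|V(\bP)|$ and $\Sup_\bP(x,z)\geq\Sup_\bP(x,y)$ for $x\neq y,z$, so deleting $z$ changes no other score if at least two candidates remain. This gives IPDA. Homogeneity is clear, and continuity follows from $0\leq s_{K\bP+\bQ}(x)-Ks_\bP(x)\leq|V(\bQ)|$. Finally, two voters who rank $x$ first and the rest in opposite orders raise the score of $x$ by $2$ and every other score by at most $1$.
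\end{proof}

The proofs exclude candidates by means of the following notion.

\begin{definition}\label{BlockDef} Let $A$ be an antisymmetric real matrix indexed by a finite set $X$, such as $\Mar_\bP$. For nonempty $S\subsetneq X$, let
\[e(S)=\max\{A(y,s)\mid y\notin S,\ s\in S\},\]
and let $\ell(x)=e(\{x\})$. The set $S$ \textit{blocks} $z\notin S$ if $A(s,z)>e(S)$ for every $s\in S$. A candidate $y$ \textit{attacks} $z$ if $\{y\}$ blocks $z$.
\end{definition}

For $A=\Mar_\bP$, we have $\ell(y)=|V(\bP)|-2s_\bP(y)$, so
\begin{equation}\label{AttackEq}
y\text{ attacks }z\quad\text{if and only if}\quad \Sup_\bP(z,y)<s_\bP(y).
\end{equation}
The unattacked candidates form the \textit{defensible set} of \citealt{Holliday2024}. Part~1 of the next lemma is due to Moulin \citeyearpar{Moulin1988} and P\'erez \citeyearpar{Perez1995}, and part~2 has the same proof. The tactic of steering toward a profile with only one defensible candidate comes from \citealt{Holliday2024,Holliday2026}.

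\begin{lemma}\label{BlockLem} Let $F$ satisfy positive involvement.
\begin{enumerate}
\item If $F$ satisfies the Condorcet winner criterion, then no member of $F(\bP)$ is attacked in $\bP$.
\item If $F$ satisfies the Smith criterion, then no member of $F(\bP)$ is blocked in $\bP$.
\end{enumerate}
\end{lemma}

\begin{proof} Suppose $S$ blocks $z$, with $|S|=1$ in part~1. Let $\lambda=\min_{s\in S}\Mar_\bP(s,z)$. Then $\lambda>e(S)\geq-\lambda$, so $\lambda>0$, and by parity $\lambda\geq e(S)+2$. Add $\lambda-1$ voters who rank $z$ first, then the members of $S$, then everyone else. Each member of $S$ still beats $z$, and it now beats every other nonmember by at least $\lambda-1-e(S)\geq 1$. So $z$ loses in the new profile, and $z\notin F(\bP)$ by positive involvement.
\end{proof}

\section{Results}

\subsection{Minimax}

\begin{theorem}\label{MainThm} Let $F$ satisfy the Condorcet winner criterion, positive involvement, negative involvement, and IPDA. If $\bP$ has $m$ candidates and $d$ has a lead of at least $4m^2$ in $\bP$, then $d\in F(\bP)$.
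\end{theorem}

The idea is to add dominated candidates, followed by voters who rank $d$ last. Neither step can turn $d$ into a winner. But the new voters put the added candidates on top, and this turns them into chains of attacks that begin at $d$ and reach all of its rivals.

\begin{proof} Let $V=V(\bP)$, $n=|V|$, $k=s_\bP(d)$, and $X(\bP)=\{d,y_1,\dots,y_{m-1}\}$. If $k>n/2$, then $d$ is a Condorcet winner and we are done, so assume $k\leq n/2$. The assumption on the lead gives $k\geq 4m^2$. Also $k\geq n/m$, since some candidate is ranked first by at least $n/m$ voters and no score exceeds $k$. Suppose for contradiction that $d\notin F(\bP)$.

\textit{Step 1: choosing sets of voters.} Name the $1+(m-1)(2m+1)\leq 2m^2$ consecutive integers just below $k$ as follows:
\[t>c_{1,1}>\dots>c_{1,2m}>b_1>c_{2,1}>\dots>c_{2,2m}>b_2>\dots>c_{m-1,2m}>b_{m-1}.\]
Each is at least $k-2m^2$. Hence each is at least $k/2\geq n/(2m)$, and each exceeds every $s_\bP(y_i)$.

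For each $i$, choose $y_i^*\neq y_i$ with $\Sup_\bP(y_i,y_i^*)=s_\bP(y_i)$. Choose a set $B_i\subseteq V$ of size $b_i$ containing all voters who rank $y_i$ above $y_i^*$. Then choose subsets $C_{i,1},\dots,C_{i,2m}$ of $V\setminus B_i$, not necessarily disjoint, that cover $V\setminus B_i$ and have sizes $|C_{i,j}|=c_{i,j}$. This is possible because $|V\setminus B_i|>n-k\geq k>c_{i,j}$ and $\sum_j c_{i,j}\geq n$.

\textit{Step 2: adding dominated candidates.} Put a new candidate $p_0$ at the bottom of every ballot, and set $p_{i,0}=p_0$ for all $i$. Next insert new candidates $p_{1,1},\dots,p_{1,2m},p_{2,1},\dots,p_{m-1,2m}$, one at a time in that order, by this rule:
\begin{quote}
voters in $C_{i,j}$ put $p_{i,j}$ immediately below $y_i^*$, and all other voters put $p_{i,j}$ immediately below $p_{i,j-1}$.
\end{quote}
By induction on $j$, every voter ranks $p_{i,j}$ below $y_i^*$. So each new candidate is dominated when inserted, and by IPDA, $d$ loses in the resulting profile $\bP^+$. We claim that for $j\geq1$:
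\begin{itemize}
\item[(a)] $\Sup_{\bP^+}(p_{i,j},p_{i,j-1})=c_{i,j}$;
\item[(b)] $\Sup_{\bP^+}(p_{i,j},p)\geq c_{i,j}$ for every new candidate $p$ inserted before $p_{i,j}$;
\item[(c)] $\Sup_{\bP^+}(y_i,p_{i,2m})\leq b_i$.
\end{itemize}

The voters in $C_{i,j}$ rank $p_{i,j}$ above all of $p_{i,0},\dots,p_{i,j-1}$, since those candidates lie below $y_i^*$. The other voters rank $p_{i,j}$ below $p_{i,j-1}$. This proves (a), as well as (b) for $p\in\{p_{i,0},\dots,p_{i,j-1}\}$.

In the remaining case of (b), $p=p_{h,l}$ with $h<i$ and $l\geq 1$. A voter in $B_h$ belongs to none of $C_{h,1},\dots,C_{h,2m}$, so she ranks $p$ below $p_0$ and hence below all original candidates. Each of $p_{i,1},\dots,p_{i,j}$ is then, by induction, inserted in her ballot immediately below a candidate that is above $p$, and so is itself above $p$. Thus $\Sup_{\bP^+}(p_{i,j},p)\geq b_h>c_{i,j}$.

For (c), a voter outside $B_i$ ranks $y_i^*$ above $y_i$ and belongs to some $C_{i,j}$, so she ranks $p_{i,j}$ above $y_i$. Each of $p_{i,j+1},\dots,p_{i,2m}$ is inserted immediately below $y_i^*$ or below its predecessor, so she ranks these above $y_i$ too.

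\textit{Step 3: adding voters.} Obtain $\bP'$ from $\bP^+$ by adding $t$ voters who rank the new candidates first, in order of insertion starting with $p_0$, then $y_1,\dots,y_{m-1}$, and $d$ last. By negative involvement, $d\notin F(\bP')$. We have
\[s_{\bP'}(d)\geq k,\qquad s_{\bP'}(p_0)\geq t,\qquad s_{\bP'}(p_{i,j})\geq c_{i,j}\quad(j\geq 1).\]
The first bound holds because in $\bP^+$ every new candidate is dominated by an original one, so at least $k$ voters rank $d$ above it. The second holds because the new voters rank $p_0$ first. The third follows from (b) for opponents inserted before $p_{i,j}$, and from the $t$ new ballots for all other opponents.

The new voters contribute nothing to the supports in (a) and (c). Therefore, for all $i$ and all $j\geq 1$,
\begin{align*}
\Sup_{\bP'}(p_0,d)&=t<s_{\bP'}(d),\\
\Sup_{\bP'}(p_{i,j},p_{i,j-1})&=c_{i,j}<s_{\bP'}(p_{i,j-1}),\\
\Sup_{\bP'}(y_i,p_{i,2m})&\leq b_i<s_{\bP'}(p_{i,2m}).
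\end{align*}
By (\ref{AttackEq}), every candidate other than $d$ is attacked in $\bP'$. So $F(\bP')=\{d\}$ by Lemma~\ref{BlockLem}, a contradiction.
\end{proof}

\begin{theorem}\label{CharThm} Let $F$ satisfy the four axioms of Theorem~\ref{MainThm}.
\begin{enumerate}
\item If $F$ is continuous, then $\MM(\bP)\subseteq F(\bP)$ for every $\bP$.
\item If $F$ satisfies $r$-voter resolvability, then $F(\bP)=\{d\}$ whenever $\bP$ has $m$ candidates and $d$ has a lead of at least $4m^2+r$.
\item Minimax is the only voting method that satisfies the four axioms, continuity, homogeneity, and $r$-voter resolvability for some $r$.
\end{enumerate}
\end{theorem}

\begin{proof} For part~1, let $d\in\MM(\bP)$ and $m=|X(\bP)|$. Let $\bQ$ consist of $4m^2$ pairs of voters, where the two voters in each pair rank $d$ first and the rest in opposite orders. For every $K$, the lead of $d$ in $K\bP+\bQ$ is at least $4m^2$, so $d\in F(K\bP+\bQ)$ by Theorem~\ref{MainThm}. Continuity gives $d\in F(\bP)$.

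For part~2, let $x\in F(\bP)$, and add at most $r$ voters to make $x$ the unique winner. The lead of $d$ is still at least $4m^2$, so $x=d$ by Theorem~\ref{MainThm}.

For part~3, Minimax has the listed properties by Lemma~\ref{MMLem}. Conversely, let $F$ have them and let $x\in F(\bP)$. By homogeneity and resolvability, $x$ is the unique winner in some $\bP'$ obtained from $(r+1)\bP$ by adding at most $r$ voters. By part~1, $x\in\MM(\bP')$. Hence for every $y$,
\[(r+1)s_\bP(x)+r\geq s_{\bP'}(x)\geq s_{\bP'}(y)\geq (r+1)s_\bP(y).\]
Scores are integers, so $s_\bP(x)\geq s_\bP(y)$. Thus $F(\bP)\subseteq\MM(\bP)$, and part~1 gives equality.
\end{proof}

\begin{corollary}\label{ImpCor} No voting method satisfies the Condorcet winner criterion, positive and negative involvement, IPDA, and the Condorcet loser criterion. The same holds with independence of clones in place of the Condorcet loser criterion.
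\end{corollary}

\begin{proof} For each of the rankings $abc$, $bca$, and $cab$, take $128$ voters who put $d$ above it and $192$ who put $d$ below it. The score of $d$ is $384$ and the other scores are $320$, so the lead of $d$ is $64=4\cdot 4^2$. By Theorem~\ref{MainThm}, $d$ wins, although it is a Condorcet loser. Under independence of clones, $d$ still wins after deleting $c$ and then $b$, which violates the Condorcet winner criterion.
\end{proof}

\begin{remark}\label{IndRem} None of the four axioms can be dropped from Theorem~\ref{MainThm}. Take $144$ copies of each of the five rotations of $a_1a_2a_3a_4a_5$, and insert $d$ in fourth place in every ballot. Then $d$ has score $288$ and a lead of $144=4\cdot 6^2$. Each of the following methods satisfies the three axioms other than the one named, and rejects $d$:
\begin{itemize}
\item (Condorcet winner criterion) Plurality.
\item (IPDA) Split Cycle.
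\item (positive involvement) Young's \citeyearpar{Young1977} method, which selects the candidates that are Condorcet winners in a largest possible subset of the voters (see \citealt{Perez2001}). Here $d$ is a Condorcet winner in no subset, since each voter ranks it above only two of its five rivals.
\item (negative involvement) The method that selects the unattacked candidates having a first-place vote, or all unattacked candidates if none has one.
\end{itemize}
\end{remark}

\begin{remark}\label{BlockRem} Suppose $F$ is unaffected by adding a block $\mathbf{L}$ consisting of one copy of each ranking, as is any method that depends only on margins. Then either involvement axiom suffices on its own in Theorems~\ref{MainThm} and~\ref{CharThm} and Corollary~\ref{ImpCor}. Indeed, adding $\mathbf{L}$ and removing the reverse of a ranking has the same effect on margins as adding that ranking. With this substitution, positive involvement justifies Step~3 above, and negative involvement justifies Lemma~\ref{BlockLem}. The remaining reasoning depends only on which candidates are attacked, and hence only on margins.
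\end{remark}

\subsection{Split Cycle}

Split Cycle meets the requirements of Corollary~\ref{ImpCor} other than IPDA. One might hope to keep them while breaking some of its ties. We now rule this out. A profile is \textit{uniquely weighted} if no two ordered pairs of distinct candidates have the same margin.

\begin{theorem}\label{SCThm} Let $F$ refine Split Cycle and satisfy independence of clones and negative involvement. Then $F(\bP)=\SC(\bP)$ for every uniquely weighted $\bP$. If $F$ is also continuous, then $F$ is Split Cycle.
\end{theorem}

\begin{proof} We show that $d\in F(\bP)$ whenever
\begin{itemize}
\item[($*$)] for every $y\neq d$, some path from $d$ to $y$ has all its margins greater than $\Mar_\bP(y,d)$.
\end{itemize}
This suffices. If $\bP$ is uniquely weighted, then every $d\in\SC(\bP)$ satisfies ($*$). For an arbitrary $\bP$ and $d\in\SC(\bP)$, let $\bQ$ consist of two voters who rank $d$ first and the rest in opposite orders. Then ($*$) holds in $K\bP+\bQ$ for every $K$, so continuity gives $d\in F(\bP)$.

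Assume ($*$), and suppose $d\notin F(\bP)$. Let $\bP$ have $n$ voters and $m$ candidates. If $n=1$, then ($*$) forces $d$ to be ranked first, so $\SC(\bP)=\{d\}$. Hence $n\geq 2$. It follows that
\begin{equation}\label{SC1}
\Mar_\bP(y,d)<n-2\quad\text{for all }y\neq d.
\end{equation}
For otherwise every margin on the path given by ($*$) equals $n$, so $d$ dominates $y$ and $-n\geq n-2$.

Order the other candidates $y_1,\dots,y_{m-1}$ greedily. Given $T_i=\{d,y_1,\dots,y_{i-1}\}$, choose $p_i\in T_i$ and $y_i\notin T_i$ so as to maximize $w_i=\Mar_\bP(p_i,y_i)$. Any path from $d$ to a candidate outside $T_i$ must leave $T_i$, so ($*$) gives
\begin{equation}\label{SC2}
\Mar_\bP(y,d)<w_i\quad\text{for all }y\notin T_i.
\end{equation}

Let $t=n+1$. For $j=1,\dots,t$ in turn, first insert a new candidate $d_j$ immediately below $d$ in every existing ballot, and then add one voter with the ranking $d_j\dots d_1\,y_1\dots y_{m-1}\,d$. The first operation keeps $d$ losing by part (ii) of independence of clones, and the second does so by negative involvement. So $d$ loses in the final profile $\bP'$.

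Write $d_{t+1}=d$. In $\bP'$, each original voter ranks $d_{t+1}d_t\dots d_1$ consecutively in the position of $d$, and the $j$th new voter has the ranking
\[d_j\dots d_1\;y_1\dots y_{m-1}\;d_{t+1}\dots d_{j+1}.\]
Hence, for $y\in X(\bP)\setminus\{d\}$,
\begin{align*}
\Mar_{\bP'}(d_{j+1},d_j)&=n+t-2, & \Mar_{\bP'}(d_i,d_j)&\leq t-n\quad(i<j),\\
\Mar_{\bP'}(d_1,y)&=\Mar_\bP(d,y)+t, & \Mar_{\bP'}(y,d_j)&\leq\Mar_\bP(y,d)+t,\\
\Mar_{\bP'}(y_i,y_j)&=\Mar_\bP(y_i,y_j)+t\quad(i<j), & \Mar_{\bP'}(y_j,y_i)&\leq n-t\quad(i<j).
\end{align*}

Observe that if $z\notin S$ and $\Mar_{\bP'}(s,z)>e(S)$ for \textit{some} $s\in S$, then $z\notin\SC(\bP')$. For that margin is positive, since $e(S)\geq\Mar_{\bP'}(z,s)$, and every path from $z$ to $s$ enters $S$ with a margin of at most $e(S)$. We apply this to each $z\neq d$.

For $z=d_j$ with $j\leq t$, take $S=\{d_{j+1},\dots,d_{t+1}\}$ and $s=d_{j+1}$. By (\ref{SC1}) and $n\geq2$, we have $e(S)<n+t-2=\Mar_{\bP'}(s,z)$.

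For $z=y_i$, take $S=\{d_1,\dots,d_{t+1},y_1,\dots,y_{i-1}\}$, with $s=p_i$ if $p_i\neq d$ and $s=d_1$ otherwise. Then $\Mar_{\bP'}(s,z)=w_i+t$. This exceeds $e(S)$, by (\ref{SC2}) and the inequality $w_i+t\geq 1>n-t$.

Thus $F(\bP')\subseteq\SC(\bP')\subseteq\{d\}$, a contradiction.
\end{proof}

\subsection{The size of the unavoidable ties}

Finally, we set aside both independence axioms and ask only for the Smith criterion. Since it implies the two Condorcet criteria, \citealt{Holliday2026} shows that positive involvement then rules out resolvability. The next theorem determines how many candidates must tie, exactly for odd $m$ and to within one for even $m$.

\begin{theorem}\label{HalfThm}$\,$
\begin{enumerate}
\item There is a voting method satisfying the Smith criterion and positive and negative involvement that selects at most $\lfloor m/2\rfloor$ winners in every profile with $m\geq2$ candidates.
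\item For each $m\geq5$, there is an $m$-candidate profile $\bP$ with the following property. For every $K\geq1$, every method satisfying the Smith criterion and positive involvement selects at least $\lfloor(m-1)/2\rfloor$ winners in every profile obtained from $K\bP$ by adding or removing a total of fewer than $K$ voters.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part 1] For each candidate set $X$, fix an antisymmetric matrix $E$ whose entries have absolute value less than $1/4$, such that $1$ and the entries above the diagonal are linearly independent over the rationals.\footnote{The matrix $E$ only breaks exact ties, which any method meeting the bound in fully symmetric profiles must do. Taking the union of the winning sets over all such $E$ gives a neutral method satisfying the same axioms. It agrees with $G$ below for all margin matrices outside finitely many hyperplanes.} Apply Definition~\ref{BlockDef} to $A=\Mar_\bP+E$. Distinct ordered pairs of distinct candidates have distinct values under $A$.

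If $z$ is attacked, its \textit{owner} is the $y\neq z$ maximizing $A(y,z)-\ell(y)$. The maximum is positive, so the owner attacks $z$. The maximizer is unique by linear independence, since the entry of $E$ for the pair $\{y,z\}$ occurs in this expression for $y$ but not in the expression for any other candidate. Define
\[G(\bP)=\{x\mid x\text{ is not blocked and }x\text{ owns some candidate}\}.\]

An owned candidate is attacked, so it loses, and distinct winners own distinct candidates. Hence $|G(\bP)|\leq m/2$. If every member of a nonempty $S$ beats every nonmember, then $e(S)<0$ and $S$ blocks every nonmember, so $G$ satisfies the Smith criterion.

Now add a voter who ranks $x$ first. This lowers every $A(s,x)$ by $1$ and lowers each $e(S)$ by at most $1$, so if $x$ was unblocked, it remains so. It raises $A(x,z)-\ell(x)$ by $2$ and every other $A(y,z)-\ell(y)$ by at most $2$, so $x$ keeps what it owned. This proves positive involvement. Negative involvement follows because $G$ depends only on margins, and the effect of a voter ranking $x$ last is undone by adding the reverse ranking.

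It remains to show that $G(\bP)\neq\varnothing$. Call $S$ a \textit{witness against} $z$ if either $z$ is attacked and $S$ consists of its owner alone, or $z$ is unattacked and $S$ blocks $z$. Every blocked candidate has a witness against it. We construct sets $X=S_0\supsetneq S_1\supsetneq\cdots$. As long as $|S_i|\geq2$, let $S_{i+1}$ minimize $e$ among all witnesses against members of $S_i$, and let $z_i\in S_i$ be a member against which it is a witness.

To see that such a witness exists, note first that for each $s\in S_i$, the maximum defining $\ell(s)$ is attained inside $S_i$. This is trivial for $i=0$. For $i>0$, since $|S_i|\geq2$, the candidate $z_{i-1}$ is unattacked, so $\ell(s)\geq A(s,z_{i-1})>e(S_i)$. Consequently, if $(y,s)$ maximizes $A$ over pairs of distinct members of $S_i$, then $A(y,s)>\ell(y)$, and $s$ is attacked.

To see that $S_{i+1}\subsetneq S_i$, note that $z_i\notin S_{i+1}$, which settles the case $i=0$. For $i>0$, we have $z_i\in S_{i-1}$, so $e(S_{i+1})\geq e(S_i)$ by the choice of $S_i$. Every $s\in S_{i+1}$ therefore has $A(s,z_i)>e(S_i)$, and so belongs to $S_i$.

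The construction ends with a singleton $S_i=\{x\}$, where $i\geq 1$. Then $x$ attacks $z_{i-1}$, so by the definition of a witness, $x$ owns $z_{i-1}$. If there were a witness $S$ against $x$, then $e(S)<\ell(x)=e(S_i)$, which contradicts the choice of $S_i$ because $x\in S_{i-1}$. So $x$ is unblocked, and $x\in G(\bP)$.
\end{proof}

\begin{proof}[Proof of part 2] First let $m=2q+3$, with candidates $u,v,g,x_1,\dots,x_q,h_1,\dots,h_q$. Let $M$ be the antisymmetric matrix with the following entries for $1\leq j\leq q$, and with $0$ for all pairs not mentioned:
\begin{align*}
M(u,x_j)&=14q+6j, & M(x_j,h_j)&=32q+12j+2, & M(h_j,u)&=14q+6j+4,\\
M(v,x_j)&=6q-6j, & M(h_j,g)&=6q-6j+2, & M(x_j,g)&=M(u,g)=24q+2,\\
M(g,v)&=6q, & M(v,u)&=14q.
\end{align*}
The entries are even, so $M$ is the margin matrix of some profile (\citealt{Debord1987}). Adding $12q+1$ copies of every ranking to that profile gives $\bP$.

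For each $w\in\{v,x_1,\dots,x_q\}$, we specify $t\leq 12q$ ballots ranking $w$ last whose addition to $M$ leaves every candidate other than $w$ blocked. Blocking depends only on comparisons between margins, so we may subtract $t$ from all the new margins. The resulting \textit{level} of $(y,z)$ is $M(y,z)$ minus twice the number of added ballots ranking $z$ above $y$. In particular, pairs with $M(y,z)\leq0$ have level at most $0$.

\textit{Case $w=x_i$.} Let $R$ list the $x_j$ with $j\neq i$, followed by the $h_j$ with $j\neq i$. Add $9q+2$ ballots $h_i\,g\,u\,v\,R\,x_i$ and $3i-2$ ballots $h_i\,v\,g\,u\,R\,x_i$, so $t=9q+3i$. All pairs of positive level are among those in Table~\ref{LevelTable}.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|l}
$z$ & levels of pairs $(y,z)$\\ \hline
$x_j$ (all $j$) & $14q+6j$ from $u$; \ $6q-6j$ from $v$\\
$h_i$ & $14q+6i+2$ from $x_i$\\
$h_j$ ($j\neq i$) & $32q+12j+2$ from $x_j$\\
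$u$ & $14q+6i+4$ from $h_i$; \ at most $2q-6i+4$ from each other $h_j$\\
$g$ & $6q-6i+2$ from $h_i$, from $u$, and from every $x_j$\\
$v$ & $6q-6i+4$ from $g$
\end{tabular}
\end{center}
\caption{levels in the case $w=x_i$.}\label{LevelTable}
\end{table}

Reading from the table, $x_j$ attacks $h_j$ for every $j$, $h_i$ attacks $u$, and $u$ attacks $x_j$ for $j>i$. The pairs entering $\{x_i,h_i,u\}$ have level at most $\max\{6q-6i,\,2q-6i+4,\,0\}<6q-6i+2$, so this set blocks $g$. Finally, $g$ attacks $v$, and $v$ attacks $x_j$ for $j<i$.

\textit{Case $w=v$.} Add $t=3q$ ballots $u\,x_1\dots x_q\,h_1\dots h_q\,g\,v$. The highest level into $v$ is $6q$, and $(v,u)$ has level $8q$, so $v$ attacks $u$. The highest level into $u$ is $14q+4$, and $(u,x_j)$ has level $14q+6j$, so $u$ attacks every $x_j$. That is also the highest level into $x_j$, while $(x_j,h_j)$ and $(x_1,g)$ have levels $32q+12j+2$ and $24q+2$. So $x_j$ attacks $h_j$, and $x_1$ attacks $g$.

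All levels are even, so each strict inequality used above has a gap of at least $2$. Now let $\bQ$ be obtained from $K\bP$ by adding or removing fewer than $K$ voters. Each margin of $\bQ$ differs from the corresponding entry of $KM$ by less than $K$, and $\bQ$ has more than $12qK$ copies of every ranking. Given $w$, remove from $\bQ$, for each of the $t$ ballots specified above, $K$ copies of its reverse. This has the same effect on margins as adding $K$ copies of each specified ballot, so every candidate other than $w$ is now blocked. By Lemma~\ref{BlockLem}, $w$ wins. The removed voters all rank $w$ first, so $w$ wins in $\bQ$ by positive involvement. Thus $\bQ$ has at least $q+1$ winners.

For $m=2q+4$, include one more candidate $f$, with $M(y,f)=100q$ for every other $y$, and put $f$ next to last in the specified ballots. All pairs $(f,y)$ have negative level, so the blocks above persist. The pair $(w,f)$ has level at least $76q$, while no level into $w$ exceeds $20q$, so $w$ attacks $f$. The rest is unchanged.
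\end{proof}

Table~\ref{SummaryTable} collects the results. We leave open the exact bound in Theorem~\ref{HalfThm} for even $m\geq 6$, as well as the extension of the two characterizations to ballots containing ties. Corollary~\ref{ImpCor} already applies to methods that accept such ballots, by restricting them to linear profiles.

\begin{table}[h]
\begin{center}
{\small
\begin{tabular}{l|l|l}
 & additional requirements & consequence\\ \hline
Theorem~\ref{CharThm}.1 & IPDA, continuity & all Minimax winners win\\
Theorem~\ref{CharThm}.3 & IPDA, continuity, homogeneity, $r$-voter resolvability & Minimax\\
Corollary~\ref{ImpCor} & IPDA, Condorcet loser or independence of clones & impossible\\
Theorem~\ref{SCThm} & refining Split Cycle, independence of clones, continuity & Split Cycle\\
Theorem~\ref{HalfThm} & Smith criterion & ties of size about $m/2$
\end{tabular}}
\end{center}
\caption{consequences of further requirements on a method that satisfies the Condorcet winner criterion and positive and negative involvement.}\label{SummaryTable}
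\end{table}

\end{document}
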